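\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoAp}{Theorem A$'$}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\Ug}{\mathrm U(\mathfrak g)}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title[The adjunction formula for the Emerton--Jacquet functor]
{A short proof of the adjunction formula for the Emerton--Jacquet functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergdall and Chojecki proved an adjunction formula between the Emerton--Jacquet functor and locally analytic parabolic induction under a non-criticality hypothesis. We give a shorter proof. After the inducing representation is deformed in one direction, the polynomial functions on the big cell are generated by the constants, and the required morphism is obtained in a single step. The proof also shows that non-criticality need only be tested on the constituents of one generalized Verma module.
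\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ and $L$ be finite extensions of $\mathbf Q_p$, with $L$ containing all conjugates of $K$. Let $G$ be the group of $K$-points of a split connected reductive group, regarded as a locally $\mathbf Q_p$-analytic group. Choose a split maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. Write $P=NL_P$ for the Levi decomposition, $P^-=N^-L_P$ for the opposite parabolic, $Z$ for the center of $L_P$, and $\delta_P$ for the modulus character. All representations have coefficients in $L$.

\subsection{The Emerton--Jacquet functor}
Emerton \cite{em1} attaches to an admissible locally analytic representation $V$ of $G$ a representation $J_P(V)$ of $L_P$. For suitable representations $\tau$ of $L_P$, applying $J_P$ gives a canonical map
\begin{equation}\label{eqn:can}
\Hom_G\bigl(\Ind_{P^-}^G(\tau(\delta_P^{-1}))^{\an},V\bigr)\longrightarrow \Hom_{L_P}(\tau,J_P(V)).
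\end{equation}
Unlike its smooth analog, this map need not be bijective. Emerton \cite{em2} and Breuil \cite{br} obtained isomorphisms by modifying its terms. Bergdall and Chojecki \cite{bc} found conditions under which no modification is needed, and our purpose is to reprove their theorem.

\subsection{Statement of theorem}
The following data are fixed throughout.
\begin{itemize}
\item $V$ is a \emph{very strongly admissible} representation of $G$. That is, $V$ is admissible locally analytic and admits a continuous equivariant injection into an admissible Banach representation.
\item $U$ is a finite-dimensional locally analytic representation of $L_P$, irreducible under the Lie algebra of $L_P$, on which the Lie algebra of $T$ acts diagonalizably.
\item $\pi$ is a smooth representation of $L_P$ of finite length, with central character $\omega$.
\end{itemize}
The torus acts on the highest weight line of $U$ by a character $\chi$, whose derivative we call $\lambda$. For $\nu$ in the root lattice, $\chi_\nu$ is the twist of $\chi$ by the algebraic character with derivative $-\nu$.

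One says that $V$ is \emph{f-$\mf p$-acyclic} if $\Ext^1_{\mf p}(W,V)=0$ for every finite-dimensional locally analytic representation $W$ of $L_P$. The pair $(U,\pi)$ is \emph{non-critical} if certain characters strongly linked to $\chi$ do not contribute to $J_P(V)$; see Definition \ref{defi:nc}.

\begin{theoA}[Bergdall--Chojecki {\cite[Theorem A]{bc}}]
If $V$ is f-$\mf p$-acyclic and $(U,\pi)$ is non-critical with respect to $V$, then the canonical map
\[
\Hom_G\bigl(\Ind_{P^-}^G(U\otimes\pi(\delta_P^{-1}))^{\an},V\bigr)\longrightarrow \Hom_{L_P}(U\otimes\pi,J_P(V))
\]
is an isomorphism.
\end{theoA}

Our argument needs less. Let $M(U)$ be the generalized Verma module of $U$, and let $L(\mu)$ be the simple module of highest weight $\mu$.

\begin{theoAp}
The conclusion of Theorem A holds under the following hypotheses.
\begin{enumerate}
\item[(H1)] $\Ext^1_{\mf p}(U,V)=0$.
\item[(H2)] $J_P(V)^{Z=\chi_\nu\omega}=0$ whenever $\nu\neq0$ and $L(\lambda-\nu)$ is a composition factor of $M(U)$.
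\end{enumerate}
\end{theoAp}

Hypothesis (H2) is the form of non-criticality that is wished for, and left open, in \cite[Remark 4.5]{bc}.

\subsection{Methods}
As in \cite{bc}, general results of Emerton reduce the theorem to an extension problem. Let $X$ be the $\mf g$-module of $U$-valued polynomial functions on $N$. A Hecke eigenvector in $\Hom_{\mf p}(U,V)$ has to be extended from the constants $U\subset X$ to an eigenvector in $\Hom_{\mf g}(X,V)$. The difficulty is that $U$ need not generate $X$.

We remove this difficulty by enlarging $U$. Let $U_k$ be the order $k$ deformation of $U$ in the direction of the character $\det(\Ad|_{\mf n})$. An identity for the Casimir element shows that, for large $k$, the submodule generated by $U_k$ contains all of $X$ (Proposition \ref{prop:key}). Hypothesis (H1) extends the eigenvector from $U$ to $U_k$, and hence to $M(U_k)$. Hypothesis (H2) says that this extension factors through the submodule generated by $U_k$. It remains only to restrict to $X$.

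The mechanism can be seen for $\GL_2(\mathbf Q_p)$. Let $(x_+,x_0,x_-)$ be the standard $\mf{sl}_2$-triple and let $v\in V$ be a non-critical eigenvector with $x_+v=0$ and $x_0v=mv$, for an integer $m\geq0$. Then $x_-^{m+1}v=0$, and to extend to $X$ we need a vector $w$ of weight $-m-2$ with $x_+w=x_-^mv$. Acyclicity provides $v'$ with $x_+v'=0$ and $x_0v'=mv'+v$, and then $w=x_-^{m+1}v'/(m+1)$ has both properties.

\subsection{Relationship with earlier work}
The proof in \cite{bc}, which builds on that of Breuil and Emerton for $\GL_2(\mathbf Q_p)$ \cite[Section 5]{be}, develops dualities and composition series in the Orlik--Strauch category $\mathcal O^P$. It then extends a morphism across one constituent of $X$ at a time, by splitting an extension of topological representations of $P$ at each stage. We need neither that theory nor the splittings, and no result of \cite{bc} is used. From \cite{be,bc} we keep the initial reduction, the idea behind the vanishing in Lemma \ref{lemm:vanish}, and the appeal to a compact Hecke operator. The compactness goes back to \cite[Section 4.2]{em1} (see also \cite{hl}); we include a proof.

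Deforming a highest weight to compare a Verma module with its dual is Jantzen's idea \cite{ja}, and it also underlies Beilinson's gluing construction \cite{bei}. The closest $p$-adic precedent for Proposition \ref{prop:key} is due to Emerton: for $\GL_2(\mathbf Q_p)$, the principal series of a family that is locally free over weight space is generated by the inducing family (\cite[Lemma 4.5.12]{em0}; see also \cite[Section 3]{d2}). Ding \cite{d1} uses first order deformations together with Emerton's adjunction to study $\mathcal L$-invariants. Functors like the functor $F$ of Section \ref{sec:adj} appear in \cite[Section 5.2]{bhs} and, for deformed Verma modules, in \cite{hhs}. There the weights are algebraic, and the functors are exact because of a projectivity hypothesis that we do not make.

\subsection{Notations}
The Lie algebras of $G,P,L_P,N,T$, taken over $\mathbf Q_p$ and tensored with $L$, are $\mf g,\mf p,\mf l,\mf n,\mf t$, and $\mf u$ is that of the unipotent radical of $B$. Thus $\mf g$ is split reductive over $L$. We write $\Phi^+$ for its positive roots, $\rho$ for their half-sum, $Q$ for the root lattice and $Q^+$ for the monoid generated by $\Phi^+$. Each $\nu\in Q$ is the derivative of a unique $\mathbf Q_p$-algebraic character $e^\nu:T\to L^\times$, and $\chi_\nu=\chi e^{-\nu}$.

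Fix a split reductive model of $G$ over $\mathcal O_K$ compatible with $T$ and $B$. Let $G_0$ be its group of integral points, and put $N_0=N\cap G_0$. Morphisms of topological representations are continuous, and spaces of countable dimension carry their finest convex topology. The letter $W$ denotes a finite-dimensional locally analytic representation of $L_P$, inflated to $P$ or $P^-$ as needed.

\section{Reminders}

\subsection{Verma modules}
By a $(\mf g,P)$-module we mean a $\mf g$-module that is also a union of finite-dimensional locally analytic representations of $P$, such that the two actions of $\mf p$ agree and $g(Da)=(\Ad(g)D)(ga)$ for $g\in P$ and $D\in\mf g$. Two such modules are attached to $W$.

The first is $M(W)=\Ug\otimes_{\mathrm U(\mf p)}W$, with $g(D\otimes w)=\Ad(g)D\otimes gw$. It is exact in $W$, and $\Hom_{\mf g}(M(W),V)=\Hom_{\mf p}(W,V)$. An element $\exp(Y)\in N$ acts on it by the locally finite sum $\sum Y^j/j!$. The module $M(U)$ is generated by a highest weight vector $u^+\in U$, so $T$ acts on its weight space of weight $\lambda-\nu$ through $\chi_\nu$.

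The second is the space $X(W)$ of $W$-valued $\mathbf Q_p$-polynomial functions on $N$. Such a function is extended to the open set $P^-N$ by $f(\bar pn)=\bar pf(n)$, and $P$ and $\mf g$ act by right translation and its derivative \cite[Section 2.5]{em2}. As a representation of $L_P$ we have $X(W)\simeq\Sym(\mf n^*)\otimes W$. The functions killed by $\mf n$ are the constants $W$, and their inclusion induces a $(\mf g,P)$-map $M(W)\to X(W)$. We put $X=X(U)$.

The next theorem is needed only to deduce Theorem A from Theorem A$'$.

\begin{theo}[Bernstein--Gelfand--Gelfand; {\cite[Theorem 5.1]{hum}}]\label{theo:bgg}
If $L(\mu)$ is a composition factor of a highest weight module of weight $\lambda$, then $\mu$ is reached from $\lambda$ by finitely many steps $\kappa\mapsto\kappa-n\alpha$, where $\alpha\in\Phi^+$ and $n=\langle\kappa+\rho,\alpha^\vee\rangle\in\mathbf Z_{>0}$.
\end{theo}

\subsection{Locally analytic representations}
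For any representation $\Sigma$ of $P$, the monoid $Z^+=\{z\in Z: zN_0z^{-1}\subset N_0\}$ acts on $\Sigma^{N_0}$ by the Hecke operators
\[
h_zs=\delta_P(z)\sum_{n\in N_0/zN_0z^{-1}}nz\,s,\qquad \delta_P(z)=[N_0:zN_0z^{-1}]^{-1}.
\]

\begin{theo}[{\cite[Proposition 3.4.9, Lemma 3.5.2, Theorem 3.5.6]{em1}}]\label{theo:em1}
Let $\Sigma$ be a locally analytic representation of $P$ on a space of compact type. There are identifications, natural in $\Sigma$:
\begin{enumerate}
\item $J_P(\Sigma)^{Z=\eta}=\Sigma^{N_0,Z^+=\eta}$, for each locally analytic character $\eta$ of $Z$;
\item $\Hom_P\bigl(\mathcal C_c^{\sm}(N,\tau(\delta_P^{-1})),\Sigma\bigr)=\Hom_{L_P}(\tau,J_P(\Sigma))$, for each locally analytic representation $\tau$ of $L_P$ of countable dimension with a central character.
\end{enumerate}
\end{theo}

We use (2) for $\tau=\pi$ and $\tau=U\otimes\pi$. Put
\[
S=\mathcal C_c^{\sm}(N,\pi(\delta_P^{-1})),\qquad I=\Ind_{P^-}^G(U\otimes\pi(\delta_P^{-1}))^{\an}.
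\]
Then $S$ is a smooth representation of $P$. The locally polynomial functions with compact support in $N\subset P^-\backslash G$ form a subspace $X\otimes S$ of $I$, on which $P$ acts diagonally and $\mf g$ acts through the first factor. It contains the space $U\otimes S$ of locally constant ones.

\begin{theo}[{\cite[Corollary 4.3.3]{em2}}]\label{theo:em2}
For every very strongly admissible $V$, restriction is a bijection $\Hom_G(I,V)\to\Hom_{(\mf g,P)}(X\otimes S,V)$.
\end{theo}

This result involves neither acyclicity nor non-criticality, and it is also the starting point of \cite{bc}. By its construction, the map \eqref{eqn:can} for $\tau=U\otimes\pi$ is restriction to $U\otimes S$ followed by Theorem \ref{theo:em1}(2). So both of our theorems assert that the restriction map
\begin{equation}\label{eqn:res}
\Hom_{(\mf g,P)}(X\otimes S,V)\longrightarrow\Hom_P(U\otimes S,V)
\end{equation}
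is bijective.

\subsection{Generalized eigenspaces}
Let $\mf m$ be the kernel of $\omega:L[Z^+]\to L$. For an $L[Z^+]$-module $E$, write $E[\mf m^j]$ for the submodule killed by $\mf m^j$, and $E[\mf m^\infty]$ for the union of these submodules.

\begin{lemm}\label{lemm:riesz}
Let $H$ be an open subgroup of $L_P\cap G_0$, and let $E=\Hom_{HN_0}(W,V)$ with its Hecke action. Then $E=E[\mf m^j]\oplus\mf m^jE$ for all large $j$.
\end{lemm}

\begin{proof}
For $r\geq2$ let $G_r\subset G_0$ be the congruence subgroup of level $p^r$. It is the group of $\mathbf Q_p$-points of an affinoid group normalized by $G_0$, and its Iwahori decomposition $G_r=N_r^-L_rN_r$ is rigid analytic. Let $V_r$ be the space of vectors of $V$ whose orbit map is rigid analytic on $G_r$. The $V_r$ are $G_0$-stable and exhaust $V$. Since $V$ is admissible, they are Banach spaces and the inclusions $V_r\to V_{r+1}$ are compact \cite[Section 6.1]{em3}. The spaces $E_r=\Hom_{HN_0}(W,V_r)$ are therefore Banach spaces, with compact inclusions and with union $E$.

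Let $z=\gamma(p)\in Z^+$, where $\gamma$ is a central cocharacter of $L_P$ that pairs positively with the roots of $N$. Conjugation by $z^{-1}$ is a rigid analytic map $N_r^-\to N_{r+1}^-$. Let $r$ be large enough that $L_r\subset H$, that $z^{-1}N_rz\subset N_0$, and that $L_r$ acts rigid analytically on $W$. For $f\in E_{r+1}$, $w\in W$ and $\bar nln\in G_r$ we have
\[
\bar nln\cdot zf(w)=z\,(z^{-1}\bar nz)\,f(lw),
\]
which is a rigid analytic function of $(\bar n,l,n)$. Thus $zf(W)\subset V_r$. As $V_r$ is $N_0$-stable, it follows that $h_zE_{r+1}\subset E_r$, and the map $h_z:E_{r+1}\to E_r$ is continuous by the closed graph theorem. This holds for all large $r$. Hence, for one such $r$, the operator $h_z$ is compact on $E_r$ and locally nilpotent on $E/E_r$.

Put $u=h_z-\omega(z)\in\mf m$. Since $\omega(z)\neq0$, Riesz theory \cite[Propositions 11 and 12]{se} gives $i\geq1$ such that $E_r$ is the direct sum of the kernel and the image of $u^i$, and the kernel is finite-dimensional. Since $u$ is bijective on $E/E_r$, the kernel and cokernel of $u^i$ are the same on $E$ as on $E_r$. So $E=\ker u^i\oplus u^iE$, and both summands are $Z^+$-stable. The lemma holds for $u^iE$ because $u$ is bijective there. It holds for $\ker u^i$ because $L[Z^+]$ acts on this space through an Artinian ring.
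\end{proof}

\section{Deformations of some Verma modules}

Extend the Killing form of $[\mf g,\mf g]$ to a non-degenerate invariant symmetric form on $\mf g$. The induced form $(\ ,\ )$ on $\mf t^*$ is rational and positive definite on $Q$. Let $\xi$ be the trace of $\mf l$ acting on $\mf n$. As a weight it is the sum of the roots of $\mf n$, so $(\xi,\alpha)$ is zero for the roots of $\mf l$ and positive for the roots of $\mf n$.

Choose a branch of the $p$-adic logarithm, and let $g\in L_P$ act on the polynomial ring $L[y]$ by the substitution $y\mapsto y+\log\det(\Ad(g)|_{\mf n})$. Then $D\in\mf l$ acts by $\xi(D)\partial$, where $\partial=d/dy$. Define
\[
U_k=U\otimes L[y]_{\deg\leq k}\qquad(k\geq0).
\]
These are finite-dimensional locally analytic representations of $L_P$, with $U_0=U$ and $U_k/U_{k-1}\simeq U$. In particular $X\subset X(U_k)$.

\begin{prop}\label{prop:key}
The $\Ug$-module $X$ is finitely generated, and for large $k$ it is contained in the image of $M(U_k)\to X(U_k)$.
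\end{prop}

\begin{proof}
Put $\widetilde U=U\otimes L[y]$ and $\widetilde X=\bigcup_kX(U_k)=X\otimes L[y]$. The operator $\partial$ commutes with $L_P$ on $\widetilde U$, hence with $\mf g$ on $\widetilde X$. For $\nu\in Q^+$ let $X_\nu$ be the finite-dimensional weight space of $X$ of weight $\lambda-\nu$. Then $\widetilde X$ is the direct sum of the generalized weight spaces $\widetilde X_\nu=X_\nu\otimes L[y]$, and $\mf t$ acts on $\widetilde X_\nu$ through $\lambda-\nu+\xi\partial$. The vectors killed by $\mf u$ are constant, so they form the space $\widetilde X_0=u^+\otimes L[y]$. Also, $X_\nu\subset U$ if $(\xi,\nu)=0$.

For suitably normalized root vectors, the Casimir element is
\[
\Omega=q+2\sum_{\alpha\in\Phi^+}x_{-\alpha}x_\alpha,
\]
where $q\in\mathrm U(\mf t)$ is the polynomial function $q(\mu)=(\mu,\mu+2\rho)$ on $\mf t^*$. The operator $\Omega-q(\lambda+\xi\partial)$ commutes with $\mf g$, preserves each $\widetilde X_\nu$ and kills $\widetilde X_0$. Its image is thus a submodule with no non-zero vector killed by $\mf u$. As $\mf u$ acts locally nilpotently, this image is zero. Consequently, on $\widetilde X_\nu$,
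\begin{equation}\label{eqn:casimir}
2\sum_{\alpha\in\Phi^+}x_{-\alpha}x_\alpha=q(\lambda+\xi\partial)-q(\lambda-\nu+\xi\partial)=c(\nu)+2(\xi,\nu)\,\partial,
\end{equation}
where $c(\nu)=(2\lambda+2\rho-\nu,\nu)$.

If $(\xi,\nu)\neq0$, the right-hand side of \eqref{eqn:casimir} is surjective on $L[y]$, whether or not $c(\nu)$ vanishes. So $\widetilde X_\nu\subset\sum_\alpha x_{-\alpha}\widetilde X_{\nu-\alpha}$. If $(\xi,\nu)=0$, then $\widetilde X_\nu\subset\widetilde U$. By induction on the height of $\nu$ we get $\widetilde X=\Ug\widetilde U$.

On $X_\nu$ the operator \eqref{eqn:casimir} is the scalar $c(\nu)$. The same induction shows that $X$ is generated by the $X_\nu$ with $c(\nu)=0$. There are finitely many such $\nu$: after applying a $\mathbf Q$-linear retraction $L\to\mathbf Q$, the equation $c(\nu)=0$ equates the positive definite form $(\nu,\nu)$ with a linear form on $Q$. So $X$ has finitely many generators, and they all lie in $\Ug U_k$ once $k$ is large.
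\end{proof}

\section{The adjunction formula}\label{sec:adj}

We first recall the hypothesis of \cite[Definition 4.4]{bc}. Let $\Lambda^+_{\mf p}$ be the set of weights that are dominant integral for the simple roots of $\mf l$.

\begin{defi}\label{defi:nc}
A character of $T$ is strongly linked to $\chi$ if it is reached from $\chi$ by finitely many steps $\psi\mapsto\psi e^{-n\alpha}$, where $\alpha\in\Phi^+$ and $n=\langle d\psi+\rho,\alpha^\vee\rangle\in\mathbf Z_{>0}$.\footnote{In \cite[Section 3.6]{bc} the positivity condition is written without $\rho$, which makes no difference for simple $\alpha$. The notion cited there, and required there for the use of Theorem \ref{theo:bgg}, is the standard one of \cite[Section 5.1]{hum}, which we follow.} The pair $(U,\pi)$ is non-critical with respect to $V$ if $J_P(V)^{Z=\chi'\omega}=0$ for every $\chi'\neq\chi$ that is strongly linked to $\chi$ and has $d\chi'\in\Lambda_{\mf p}^+$.
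\end{defi}

\begin{proof}[Proof that Theorem A$'$ implies Theorem A]
Acyclicity includes (H1). Let $L(\lambda-\nu)$ be a composition factor of $M(U)$ with $\nu\neq0$. By Theorem \ref{theo:bgg}, $\chi_\nu$ is strongly linked to $\chi$. Since $M(U)$ is locally finite under $\mf l$, we also have $\lambda-\nu\in\Lambda^+_{\mf p}$. So non-criticality implies (H2).
\end{proof}

From now on we assume (H1) and (H2). For a $(\mf g,P)$-module $A$, let $P$ act on $\Hom_{\mf g}(A,V)$ by $(gf)(a)=gf(g^{-1}a)$, and put
\[
F(A)=\Hom_{\mf g}(A,V)^{N_0}[\mf m^\infty].
\]
This is a left exact contravariant functor to $L[Z^+]$-modules. Each of the two hypotheses gives one lemma about it.

\begin{lemm}\label{lemm:vanish}
Let $A$ be a $(\mf g,P)$-subquotient of $M(U_k)$ whose generalized $\lambda$-weight space is zero. Then $F(A)=0$.
\end{lemm}

\begin{proof}
The submodules $M(U_j)$ filter $M(U_k)$ with graded pieces $M(U)$. By left exactness we may therefore assume that $A$ is a subquotient of $M(U)$.

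If $F(A)\neq0$, it contains some $f\neq0$ killed by $\mf m$. Choose $a\in A$ of weight $\lambda-\nu$ with $v=f(a)\neq0$ and with $\nu$ of least possible height. Then $\nu\neq0$, and $v$ is killed by $\mf u$. So $L(\lambda-\nu)$ is a composition factor of $f(A)$, and hence of $M(U)$.

Since $N$ acts on $A$ by exponentiating $\mf n$, we have $f(na)=v$ for all $n\in N$. As $f$ is $N_0$-equivariant, $v\in V^{N_0}$. As $T$ acts on $a$ through $\chi_\nu$, for $z\in Z^+$ we get
\[
\omega(z)v=(h_zf)(a)=\delta_P(z)\sum_{n\in N_0/zN_0z^{-1}}nz\,f(z^{-1}n^{-1}a)=\chi_\nu(z)^{-1}h_zv.
\]
By Theorem \ref{theo:em1}(1), $v$ gives a non-zero vector of $J_P(V)^{Z=\chi_\nu\omega}$. This contradicts (H2).
\end{proof}

\begin{lemm}\label{lemm:lift}
The restriction map $F(M(U_k))\to F(M(U))$ is surjective.
\end{lemm}

\begin{proof}
Since $U_k/U$ is a successive extension of copies of $U$, (H1) shows that $\Hom_{\mf p}(U_k,V)\to\Hom_{\mf p}(U,V)$ is surjective. Both spaces consist of $\mf p$-invariant vectors in locally analytic representations of $P$, so they are smooth representations of $P$.

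Let $f\in F(M(U))$, and choose an open subgroup $H\subset L_P\cap G_0$ fixing $f$. Lift $f$ to $U_k$ and average over $HN_0$ to get a lift $\tilde f\in\Hom_{HN_0}(U_k,V)$. By Lemma \ref{lemm:riesz}, for large $j$ we can write $\tilde f=f'+f''$, where $f'$ is killed by $\mf m^j$ and $f''\in\mf m^j\Hom_{HN_0}(U_k,V)$. Restricting to $U$ gives the corresponding decomposition of $f$ in $\Hom_{HN_0}(U,V)$. That decomposition is unique and $\mf m^jf=0$ for large $j$, so $f'|_U=f$. Thus $f'\in F(M(U_k))$ is a preimage of $f$.
\end{proof}

\begin{prop}\label{prop:main}
The map $F(X)\to F(M(U))$ is bijective.
\end{prop}

\begin{proof}
Let $A$ be the image of $M(U_k)\to X(U_k)$. By Proposition \ref{prop:key} we may choose $k$ so that $X\subset A$. We obtain a commutative square
\[
\begin{CD}
F(A) @>>> F(M(U_k))\\
@VVV @VVV\\
F(X) @>>> F(M(U)).
\end{CD}
\]
The kernel of $M(U_k)\to A$ and the cokernel of $M(U)\to X$ are both subquotients of $M(U_k)$, the latter because $X\subset A$. Their generalized $\lambda$-weight spaces vanish, since those of $M(U_k)$ and $X$ lie in $U_k$ and $U$ respectively. By Lemma \ref{lemm:vanish} and left exactness, the top arrow is bijective and the bottom arrow is injective. The right-hand arrow is surjective by Lemma \ref{lemm:lift}. Hence the bottom arrow is surjective too.
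\end{proof}

\begin{proof}[Proof of Theorem A$'$]
We must show that \eqref{eqn:res} is bijective. Put $\Sigma_1=\Hom_{\mf g}(X,V)$ and $\Sigma_0=\Hom_{\mf p}(U,V)$. By Proposition \ref{prop:key}, $X$ is generated by a finite-dimensional $P$-stable subspace $X'\supset U$. Then $\Sigma_1$ and $\Sigma_0$ are closed $P$-stable subspaces of $\Hom_L(X',V)$ and $\Hom_L(U,V)$. So they are locally analytic representations of $P$ of compact type, and restriction $\Sigma_1\to\Sigma_0$ is continuous.

Since $S$ is smooth and $\mf g$ acts on $X\otimes S$ through $X$, the map \eqref{eqn:res} is the map $\Hom_P(S,\Sigma_1)\to\Hom_P(S,\Sigma_0)$. By Theorem \ref{theo:em1}(2), and because $\pi$ has central character $\omega$, it is obtained by applying $\Hom_{L_P}(\pi,-)$ to the $L_P$-equivariant map
\[
J_P(\Sigma_1)^{Z=\omega}\longrightarrow J_P(\Sigma_0)^{Z=\omega}.
\]
(Every linear map out of $S$ or $\pi$ is continuous.) By Theorem \ref{theo:em1}(1), this last map is $F(X)[\mf m]\to F(M(U))[\mf m]$, which is bijective by Proposition \ref{prop:main}.
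\end{proof}

\begin{thebibliography}{99}

\bibitem{bei} A.~Beilinson, \emph{How to glue perverse sheaves}, in $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 42--51.

\bibitem{bc} J.~Bergdall and P.~Chojecki, \emph{An adjunction formula for the Emerton--Jacquet functor}, Israel J. Math. 223 (2018), 1--52; arXiv:1506.02151.

\bibitem{br} C.~Breuil, \emph{Vers le socle localement analytique pour $\GL_n$ II}, Math. Ann. 361 (2015), 741--785.

\bibitem{be} C.~Breuil and M.~Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\GL_2(\mathbf Q_p)$ et compatibilit\'e local-global}, Ast\'erisque 331 (2010), 255--315.

\bibitem{bhs} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019), 299--412.

\bibitem{d1} Y.~Ding, \emph{$\mathcal L$-invariants and local-global compatibility for the group $\GL_2/F$}, arXiv:1501.06901.

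\bibitem{d2} Y.~Ding, \emph{A note on critical $p$-adic $L$-functions}, arXiv:1911.13022.

\bibitem{em0} M.~Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. 164 (2006), 1--84.

\bibitem{em1} M.~Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I. Construction and first properties}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 775--839.

\bibitem{em2} M.~Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups II. The relation to parabolic induction}, to appear in J. Inst. Math. Jussieu.

\bibitem{em3} M.~Emerton, \emph{Locally analytic vectors in representations of locally $p$-adic analytic groups}, Mem. Amer. Math. Soc. 248 (2017), no. 1175.

\bibitem{hhs} E.~Hellmann, V.~Hernandez and B.~Schraen, \emph{Patching and multiplicities of $p$-adic eigenforms}, arXiv:2406.01129.

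\bibitem{hl} R.~Hill and D.~Loeffler, \emph{Emerton's Jacquet functors for non-Borel parabolic subgroups}, Doc. Math. 16 (2011), 1--31.

\bibitem{hum} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem{ja} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem{se} J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.

\end{thebibliography}

\end{document}
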